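\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[K-theory of real Grassmann manifolds]{K-theory of real Grassmann
manifolds via projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_{n,k}$ be the Grassmann manifold of $k$-planes in $\RR^n$. Podder and
Sankaran determined its complex $K$-ring for $n\equiv 0\pmod 4$ and $k$ odd by
means of the Hodgkin spectral sequence. We give a short proof of their theorem,
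using the splitting principle to show that $K^*(G_{n,k})$ arises from
$K^*(\RR P^{n-1})$ by an extension of scalars. The proof applies whenever $n$
is even and $k$ is odd.
\end{abstract}
\maketitle

\section{Introduction}

Let $G_{n,k}$ be the manifold of $k$-dimensional linear subspaces of Euclidean
space $\RR^n$. It carries the tautological $k$-plane bundle $\gamma$, the
orthogonal complement $\beta$ of $\gamma$, and the Hopf line bundle
$\xi=\Lambda^k\gamma$. A superscript $\CC$ will indicate complexification. This
note is concerned with the complex $K$-ring
$K^*(G_{n,k})=K^0(G_{n,k})\oplus K^1(G_{n,k})$.

For $G_{n,1}=\RR P^{n-1}$ the answer is due to Adams \cite{adams}. The oriented
Grassmann manifolds were treated by Atiyah and Hirzebruch \cite{ah} when
$k(n-k)$ is even, and by Sankaran and Zvengrowski \cite{sz} when it is odd.
Podder and Sankaran \cite{ps} found generators and relations for $K^*(G_{n,k})$
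when $n\equiv0\pmod 4$ and $k$ is odd. Our purpose is to give a simpler proof of
their result.

The first theorem below is \cite[Theorem 1.1]{ps}, without the hypothesis made
there that $m$ be even. It is proved in \S4.

\begin{theorem}\label{main}
Let $n=2m\ge4$, $k=2s+1$ and $n-k=2t+1$. In the polynomial ring
$S=\ZZ[\lambda_1,\ldots,\lambda_s;\mu_1,\ldots,\mu_t;\theta]$ put
$\lambda_0=\mu_0=1$, $\lambda_{k-p}=\lambda_p$, $\mu_{n-k-q}=\mu_q$, and
$\lambda_p=\mu_q=0$ for $p>k$, $q>n-k$. Let $\widetilde{\mathcal I}\subset S$
be the ideal generated by $\theta^2-1$ and the elements
\[
\sum_{p+q=j}\lambda_p\mu_q-\binom nj\theta^j,\qquad 1\le j\le m-1,
\]
and let $\mathcal I=\widetilde{\mathcal I}+\langle 2^{m-1}(\theta-1)\rangle$.
Then:\\
(i) There is a ring isomorphism $S/\mathcal I\cong K^0(G_{n,k})$ under which
$\theta$, $\lambda_p$, $\mu_q$ correspond to the classes of $\xi^\CC$,
$\Lambda^p(\gamma\otimes\xi)^\CC$, $\Lambda^q(\beta\otimes\xi)^\CC$.\\
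(ii) As a module over this ring, $K^1(G_{n,k})$ is isomorphic to the ideal
$\langle\theta+1\rangle$ of $S/\widetilde{\mathcal I}$.
\end{theorem}

Let $\mathcal K_{n,k}$ be the smallest $\lambda$-subring of $K^0(G_{n,k})$
containing $[\gamma^\CC]$. For completeness we include in \S5 a brief proof of
the companion result \cite[Theorem 1.2]{ps}.

\begin{theorem}\label{main2}
For all $1\le k<n$, the subgroup $\mathcal K_{n,k}$ has finite index in
$K^0(G_{n,k})$.
\end{theorem}

The proof of Theorem \ref{main} in \cite{ps} writes $G_{n,k}$ as a quotient
$\Spin(n)/H$ and applies the spectral sequence of Hodgkin \cite{hodgkin}. To
find its $E_2$-term, the authors work out the restriction $R\Spin(n)\to RH$,
show that $RH$ is free over suitable subrings of $R\Spin(n)$, and then use a
change of rings spectral sequence and a Koszul resolution.

We need none of these steps. When $n$ is even, the groups
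$\SO(k)\times\SO(n-k)$, for the various odd $k$, share a maximal torus. So a
single flag manifold $F$ fibres over both $G_{n,k}$ and $\RR P^{n-1}$. Rotating
some planes through the angle $\pi$ shows that, inside $K^*(F)$, the $K$-ring
of $\RR P^{n-1}$ lies in that of $G_{n,k}$. The splitting principle then yields
\begin{equation}\label{formula}
K^*(G_{n,k})\cong K^*(\RR P^{n-1})\otimes_{R\SO(n-1)}
R\bigl(\SO(k)\times\SO(n-k)\bigr),
\end{equation}
from which the generators and relations can be read off. Besides the case $k=1$
and standard character theory, we use only the classical facts on flag bundles
recalled in \S2. No result of \cite{ps} or \cite{sz} is assumed.

Passing to a maximal torus is the method of Borel \cite{borel} in rational
cohomology. For the cohomological counterpart of \eqref{formula}, see Sadykov
\cite{sadykov}, He \cite{he} and Carlson \cite{carlson}. Exhibiting a map as a
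retract of its analogue for a torus is a device found in Atiyah and Segal
\cite{as}. Splitting the isotropy group by a central involution is taken from
\cite{ps}; we do this in $\Spin^c(n)$ instead of $\Spin(n)$, and that is what
removes the condition on $m$.

\section{The splitting principle}

Let $H$ be a compact connected Lie group with maximal torus $T$ and Weyl group
$W$. We identify the complex representation ring $RH$ with
$(RT)^W\subset RT$. Suppose that $H$ acts smoothly and freely, on the right, on
a closed manifold $X$, and let $p:X/T\to X/H$ be the projection. Forming
associated bundles gives ring homomorphisms
\[
\alpha_H:RH\to K^0(X/H),\qquad \alpha_T:RT\to K^0(X/T),
\]
and $p^*\alpha_H=\alpha_T$ on $RH$.

\begin{theorem}[Atiyah]\label{split}
There are an $RH$-linear map $i_*:RT\to RH$ and a $K^*(X/H)$-linear map
$p_*:K^*(X/T)\to K^*(X/H)$ such that $i_*(1)=1$, $p_*(1)=1$ and
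$p_*\alpha_T=\alpha_Hi_*$. In particular, $p_*p^*$ is the identity and $p^*$ is
injective.
\end{theorem}

Both maps are instances of holomorphic induction $K_T^*(Y)\to K_H^*(Y)$, which
is defined for every compact $H$-space $Y$, is natural in $Y$, is
$K_H^*(Y)$-linear, and sends $1$ to $1$. One applies it to $Y=X$ and to a
point. See \cite[\S4, Proposition 4.9]{atiyah-bott} and the account in
\cite{hls}.

\begin{theorem}[Atiyah--Hirzebruch, Pittie, Steinberg]\label{flag}
If $\pi_1(H)$ is torsion-free, then $RT$ is a free $RH$-module of rank $|W|$,
and the map
\[
K^*(X/H)\otimes_{RH}RT\to K^*(X/T),\qquad x\otimes e\mapsto p^*(x)\alpha_T(e),
\]
is an isomorphism.
\end{theorem}

The freeness, and the case $X=H$, are in \cite{pittie}, \cite{steinberg}. So an
$RH$-basis of $RT$ gives classes on $X/T$ which restrict to a $\ZZ$-basis of
$K^*(H/T)$ on each fibre of $p$. By the Leray--Hirsch theorem
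\cite[\S2.7]{atiyah-k} they form a $K^*(X/H)$-basis of $K^*(X/T)$, which is the
general case.

We shall use Theorem \ref{flag} only for $H=\Spin^c(2r+1)$. For this group it
does not depend on the Hodgkin spectral sequence: $RT\to K^*(H/T)$ is onto by
\cite[\S5]{ah}, while $\ZZ\otimes_{RH}RT$ and $K^*(H/T)$ are both free abelian
of rank $|W|$, by \cite{steinberg} and the Bruhat decomposition respectively.

\section{The representation ring of $H_k$}

In this section and the next, $n=2m\ge4$ is fixed, $r=m-1$, and $k=2s+1$ is any
odd number less than $n$. Thus $r=s+t$. Let $e_1,\ldots,e_n$ be the standard
basis of $\RR^n$, and put $P_i=\RR e_{2i}\oplus\RR e_{2i+1}$ for $1\le i\le r$.
Then
\[
\RR^k=\RR e_1\oplus P_1\oplus\cdots\oplus P_s,\qquad
(\RR^k)^\perp=P_{s+1}\oplus\cdots\oplus P_r\oplus\RR e_n.
\]
Hence $T_0=\SO(P_1)\times\cdots\times\SO(P_r)$ is a maximal torus of
$\SO(k)\times\SO(n-k)$ for every odd $k$. We have
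$RT_0=\ZZ[y_1^{\pm1},\ldots,y_r^{\pm1}]$, where $y_i$ is the standard character
of $\SO(P_i)$. The Weyl group $W_k$ is generated by the inversions
$y_i\mapsto y_i^{-1}$ and the permutations preserving $\{y_1,\ldots,y_s\}$.
Note that $W_k\subset W_1$.

Let $\lambda_p$ and $\mu_q$ be the exterior powers of the standard
representations $\CC^k$ and $\CC^{n-k}$. They satisfy the conventions of
Theorem \ref{main}, and by \cite[Chapter 13, \S10]{husemoller}
\[
R_k:=R\bigl(\SO(k)\times\SO(n-k)\bigr)=(RT_0)^{W_k}
=\ZZ[\lambda_1,\ldots,\lambda_s;\mu_1,\ldots,\mu_t]
\]
is a polynomial ring. It contains $R_1=R\SO(n-1)$. The character
$f_j\in RT_0$ of $\Lambda^j\CC^n$ does not depend on $k$, and
$f_j=\sum_{p+q=j}\lambda_p\mu_q$ in $R_k$. For $k=1$ this reads
$f_j=\mu_j+\mu_{j-1}$. Therefore
\begin{equation}\label{R1}
R_1=\ZZ[f_1,\ldots,f_r].
\end{equation}

Let $\Gamma=\Spin^c(n)=(\Spin(n)\times\mathbb S^1)/\pm(1,1)$. It acts on
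$\RR^n$ through the projection $\Gamma\to\SO(n)$, whose kernel is the central
circle. Denote by $H_k$ and $T$ the inverse images in $\Gamma$ of
$\SO(k)\times\SO(n-k)$ and $T_0$. Then $H_k$ is connected, with maximal torus
$T$ and Weyl group $W_k$. The group $H_1$ is $\Spin^c(n-1)$, so
$\pi_1(H_1)\cong\ZZ$. We have inclusions $RH_1\subset RH_k\subset RT$ and
$R_k\subset RH_k$.

The next lemma is a variant of the description of
$R(\Spin(k)\cdot\Spin(n-k))$ given in \cite{sz} and \cite[\S3]{ps}.

\begin{lemma}\label{rep}
Multiplication defines an isomorphism $RH_1\otimes_{R_1}R_k\to RH_k$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the identity character of $\mathbb S^1$. The characters of $T$
are the monomials $\zeta^jy_1^{a_1}\cdots y_r^{a_r}$ with $j\in\ZZ$ and all
$a_i\in j/2+\ZZ$. We grade $RT$ by $j$; the Weyl groups fix $\zeta$ and so
respect the grading. Define $W_1$-invariant elements
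\[
b_j=\zeta^j\quad(j\text{ even}),\qquad
b_j=\zeta^j\prod_{1\le i\le r}\bigl(y_i^{1/2}+y_i^{-1/2}\bigr)
\quad(j\text{ odd}).
\]
It suffices to show that $\{b_j\}_{j\in\ZZ}$ is an $R_k$-basis of $RH_k$ for
every odd $k$, including $k=1$.

Let $x\in RH_k$ have degree $j$. We claim that $x=b_jx'$ with $x'\in RT_0$.
This is clear if $j$ is even. If $j$ is odd, invariance under the inversions
makes $x$ an integral combination of products
$\zeta^j\prod_i(y_i^{a_i}+y_i^{-a_i})$ with $2a_i$ odd. Each
$y_i^{a_i}+y_i^{-a_i}$ is $y_i^{1/2}+y_i^{-1/2}$ times a Laurent polynomial in
$y_i$, and the claim follows. As $RT$ is an integral domain, $x'$ is unique. It
is therefore $W_k$-invariant, that is, $x'\in R_k$.
\end{proof}

\section{The homomorphism $K^*(\RR P^{n-1})\to K^*(G_{n,k})$}

\subsection*{A common flag manifold}
In the Clifford algebra one has $(e_1\cdots e_n)^2=(-1)^m$. So
$z=[e_1\cdots e_n,(\sqrt{-1})^m]$ is a central element of order two in
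$\Gamma$. It acts as $-I$ on $\RR^n$. Since $k$ and $n-k$ are odd, the
stabiliser of $\RR^k$ in $\SO(n)$ is $\SO(k)\times\SO(n-k)\times\{\pm I\}$.
Its stabiliser in $\Gamma$ is thus $H_k\times\langle z\rangle$. Consequently
$H_k$ acts freely on $X=\Gamma/\langle z\rangle$, and $X/H_k=G_{n,k}$.

Put $F=X/T$. For each odd $k$ we have the projection
\[
p_k:F\to G_{n,k},\qquad [g]\mapsto g\RR^k\quad(g\in\Gamma),
\]
to which Theorem \ref{split} applies. We write $\alpha_k$ for $\alpha_{H_k}$.

The bundles $\gamma$, $\beta$ and the trivial bundle $\gamma\oplus\beta$ are
associated to the representations $\RR^k$, $(\RR^k)^\perp$ and $\RR^n$ of
$H_k\times\langle z\rangle$, on each of which $z$ acts as $-1$. Hence
$\xi=\Lambda^k\gamma$ is associated to the character that is trivial on $H_k$
and sends $z$ to $-1$. It follows that $p_k^*\xi$ is the line bundle of the
double covering $\Gamma/T\to F$, whatever the value of $k$. We write
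$\theta=[\xi^\CC]$ on each of the Grassmann manifolds. Tensoring the three
representations with this character makes $z$ act trivially, and so
\begin{equation}\label{alpha}
\begin{gathered}
\alpha_k(\lambda_p)=[\Lambda^p(\gamma\otimes\xi)^\CC],\qquad
\alpha_k(\mu_q)=[\Lambda^q(\beta\otimes\xi)^\CC],\\
\alpha_k(f_j)=[\Lambda^j(n\xi^\CC)]=\binom nj\theta^j.
\end{gathered}
\end{equation}

Set $M=M^0\oplus M^1=K^*(\RR P^{n-1})$, an $RH_1$-algebra via $\alpha_1$. By
\cite[Theorem 7.3]{adams} and \cite[\S2.7]{atiyah-k},
\begin{equation}\label{rp}
\begin{gathered}
M^0=\ZZ[\theta]/\langle\theta^2-1,\ 2^{m-1}(\theta-1)\rangle,\\
M^1\cong\ZZ,\qquad K^1(\RR P^{n-2})=0.
\end{gathered}
\end{equation}

\begin{lemma}\label{key}
There is a homomorphism of $\ZZ_2$-graded rings $\kappa:M\to K^*(G_{n,k})$ with
$p_k^*\kappa=p_1^*$. Moreover $\kappa(\theta)=\theta$, and
$\kappa\alpha_1=\alpha_k$ on $RH_1$.
\end{lemma}

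\begin{proof}
For a subspace $V\subset\RR^n$, let $\sigma_V$ be the orthogonal map that is
$-1$ on $V$ and $+1$ on $V^\perp$. (This is the Cartan embedding.) Define
\[
c_k:G_{n,k}\to\mathbb S^{n-1},\qquad c_k(V)=\sigma_V(e_1).
\]
The map $c_1$ sends $\RR P^{n-2}=\{V\mid V\perp e_1\}$ to $e_1$. Any other unit
vector $v$ has exactly one preimage, the line spanned by $e_1-v$. So $c_1$
induces a homeomorphism $\RR P^{n-1}/\RR P^{n-2}\cong\mathbb S^{n-1}$. By
\eqref{rp} and the exact sequence of the pair, $M^1=c_1^*K^1(\mathbb S^{n-1})$.

For $0\le\tau\le1$, let $\rho_\tau$ be the orthogonal map that negates $e_1$,
rotates each of $P_1,\ldots,P_s$ through the angle $\pi\tau$, and fixes
$(\RR^k)^\perp$ pointwise. It commutes with $T_0$ and with $-I$. Hence
\[
F\times[0,1]\to\mathbb S^{n-1},\qquad([g],\tau)\mapsto g\rho_\tau g^{-1}e_1,
\]
is well defined. Since $\rho_0=\sigma_{\RR e_1}$ and $\rho_1=\sigma_{\RR^k}$,
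it is a homotopy from $c_1p_1$ to $c_kp_k$. Thus
$p_1^*M^1=p_k^*c_k^*K^1(\mathbb S^{n-1})$.

We have also seen that $p_1^*\theta=p_k^*\theta$. As $\theta$ generates the
ring $M^0$, all of $p_1^*M$ lies in the image of $p_k^*$. This map is injective
by Theorem \ref{split}, so we may put $\kappa=(p_k^*)^{-1}p_1^*$. Clearly
$\kappa(\theta)=\theta$. On $RH_1$ we have
$p_k^*\kappa\alpha_1=p_1^*\alpha_1=\alpha_T=p_k^*\alpha_k$, whence
$\kappa\alpha_1=\alpha_k$.
\end{proof}

\subsection*{Computation of $K^*(G_{n,k})$}
We can now establish \eqref{formula}.

\begin{proposition}\label{basechange}
The map $M\otimes_{R_1}R_k\to K^*(G_{n,k})$,
$x\otimes b\mapsto\kappa(x)\alpha_k(b)$, is an isomorphism of $\ZZ_2$-graded
rings.
\end{proposition}

\begin{proof}
By Lemma \ref{key}, the same formula defines a ring homomorphism
$\Phi:M\otimes_{RH_1}RH_k\to K^*(G_{n,k})$. By Lemma \ref{rep}, it is enough to
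prove that $\Phi$ is bijective. Consider the diagram
\[
\begin{CD}
M\otimes_{RH_1}RH_k @>{1\otimes i}>> M\otimes_{RH_1}RT
  @>{1\otimes i_*}>> M\otimes_{RH_1}RH_k\\
@V{\Phi}VV @V{\Psi}VV @V{\Phi}VV\\
K^*(G_{n,k}) @>{p_k^*}>> K^*(F) @>{p_{k*}}>> K^*(G_{n,k}).
\end{CD}
\]
Here $i$ is the inclusion, and $i_*$ and $p_{k*}$ are given by Theorem
\ref{split} for $H_k$. The map $i_*$ is $RH_1$-linear because
$RH_1\subset RH_k$. The middle map $\Psi(x\otimes e)=p_1^*(x)\alpha_T(e)$ is
the isomorphism of Theorem \ref{flag} for $H_1$.

The left square commutes since $p_k^*\kappa=p_1^*$. The right square commutes
since
\[
p_{k*}\bigl(p_1^*(x)\alpha_T(e)\bigr)
=p_{k*}\bigl(p_k^*\kappa(x)\cdot\alpha_T(e)\bigr)
=\kappa(x)\alpha_k(i_*e).
\]
Each row composes to the identity. As $\Psi$ is bijective, the left square
shows that $\Phi$ is injective, and the right square shows that it is
surjective.
\end{proof}

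\begin{proof}[Proof of Theorem \ref{main}]
(i) By Proposition \ref{basechange}, \eqref{R1}, and \eqref{alpha} for $k=1$,
the ring $K^0(G_{n,k})\cong M^0\otimes_{R_1}R_k$ is the quotient of
$M^0[\lambda_1,\ldots,\lambda_s;\mu_1,\ldots,\mu_t]$ by the relations
$f_j=\binom nj\theta^j$, $1\le j\le m-1$. In view of \eqref{rp}, this quotient
is $S/\mathcal I$. The generators are identified in \eqref{alpha}.

(ii) The torsion element $\theta-1$ annihilates $M^1\cong\ZZ$. So
$M^1\cong M^0/\langle\theta-1\rangle$ as an $M^0$-module, and Proposition
\ref{basechange} gives an isomorphism of $S$-modules
\[
K^1(G_{n,k})\cong Q:=S/(\mathcal I+\langle\theta-1\rangle)
=S/(\widetilde{\mathcal I}+\langle\theta-1\rangle).
\]
The group $Q$ is torsion-free, because $K^1(G_{n,k})$ embeds in $K^1(F)$, which
is a direct sum of copies of $M^1$ by Theorem \ref{flag}. Since
$\theta^2-1\in\widetilde{\mathcal I}$, multiplication by $\theta+1$ induces an
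$S$-linear map of $Q$ onto the ideal $\langle\theta+1\rangle$ of
$S/\widetilde{\mathcal I}$. Its composite with the projection
$S/\widetilde{\mathcal I}\to Q$ is multiplication by $2$ on $Q$. So it is
injective as well.
\end{proof}

\begin{remark}
The map $\kappa$ is injective, since $p_1^*$ is. Hence $[\xi^\CC]-1$ has order
exactly $2^{m-1}$ in $K^0(G_{n,k})$. The proof also shows that $K^1(G_{n,k})$
is generated over $K^0(G_{n,k})$ by a class pulled back from $\mathbb S^{n-1}$
along $c_k$. In particular, the product of any two elements of $K^1(G_{n,k})$
is zero.
\end{remark}

\section{The subring $\mathcal K_{n,k}$ for general $n$ and $k$}

If $n\ge4$ is even and $k$ is odd, then $\mathcal K_{n,k}=K^0(G_{n,k})$ by
Theorem \ref{main}, because $\xi=\Lambda^k\gamma$ and
$[\beta^\CC]=n-[\gamma^\CC]$. For other parities the method of \S4 does not
apply. The argument below is a condensed form of the one in \cite[\S5]{ps}. It
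uses the classical fact that the even-dimensional rational cohomology
$H^{\mathrm{ev}}(G_{n,k};\QQ)$ is generated as an algebra by the Pontrjagin
classes of $\gamma$; see \cite{sadykov}.

\begin{proof}[Proof of Theorem \ref{main2}]
The Chern character identifies $K^0(G_{n,k})\otimes\QQ$ with
$H^{\mathrm{ev}}(G_{n,k};\QQ)$, and the Adams operation $\psi^2$ then acts on
$H^{2j}$ as multiplication by $2^j$. The subalgebra
$\mathcal K_{n,k}\otimes\QQ$ is stable under $\psi^2$, so it is graded. It
therefore contains every homogeneous component of $\mathrm{ch}(\gamma^\CC)$. By
Newton's identities it contains the Chern classes of $\gamma^\CC$, and hence
the Pontrjagin classes of $\gamma$. Thus
$\mathcal K_{n,k}\otimes\QQ=K^0(G_{n,k})\otimes\QQ$. Since $K^0(G_{n,k})$ is a
finitely generated abelian group, the index is finite.
\end{proof}

\end{document}
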